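# A Parity Witness for Genuine Entanglement of Two-dimensional Cluster States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Certifying genuine multipartite entanglement (GME) in a large cluster state is difficult because local errors accumulate. An orbit-qubit processor has recently shown full bipartite non-separability of 123 qubits, whereas GME was established for only seven. Standard witnesses cannot reach beyond a dephasing probability of $1/N$ per qubit in an $N$-qubit array. Here, we pass this limit by comparing the product of all stabilizers with the frequency of nearby pairs of violated stabilizers. We prove that the $N$-qubit square cluster state loses GME at the dephasing probability $p_c=[\ln N-2\ln\ln N+\ln 2+o(1)]/(2N)$, where its fidelity tends to zero. A version with three local measurement settings reaches the same order of dephasing and tolerates two-qubit phase errors of order $N^{-1/2}$. Furthermore, its number of shots is optimal up to a constant among all dephased $N$-qubit states and all measurements. These results fix how much dephasing a genuinely entangled square cluster state can bear.

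## Introduction

Cluster states are the resource of measurement-based quantum computation [1], and optical lattices can prepare them in parallel [2–4]. He *et al.* recently created a two-dimensional (2D) cluster state of orbit qubits and verified its *full bipartite non-separability* over 123 qubits [2]. This property excludes separability across each fixed bipartition. *Genuine multipartite entanglement* (GME) also excludes biseparable states, which are mixtures of states separable across different bipartitions. Ref. [2] established GME for chain segments of up to seven qubits. Superconducting processors have reached 95 qubits in a chain and 72 in two dimensions by keeping the fidelity above $1/2$ [5,6].

Several witnesses are available for this task. They use two measurement settings [7], low-weight stabilizers [8], or corrections to the fidelity witness that give a white-noise tolerance approaching one [9]. Under independent dephasing, however, all of them require an error probability of order $1/N$. Exact results under local noise are known for Greenberger–Horne–Zeilinger (GHZ) states [10,11]. To our knowledge, the GME threshold of large dephased 2D cluster states has remained undetermined.

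In this work, we construct witnesses that pass the $1/N$ limit by an unbounded factor, and we prove their asymptotic optimality with a matching biseparable decomposition. Their form is inspired by the comparison of coherence and populations for GHZ states [10]. They rest on the factorization of a global charge across a bipartition, an idea also used for symmetric mixed states [12]. All results are analytical, and the proofs are given in Methods.

## Parity witness with three local settings

### Syndromes and the limit of existing witnesses

The cluster state $|G\rangle$ has stabilizers $\hat g_v=\hat X_v\prod_{u\in\mathcal N(v)}\hat Z_u$, where $\mathcal N(v)$ is the set of neighbors of site $v$. We call the set $x$ of sites with $\hat g_v=-1$ the *syndrome*, and write $+$ for the symmetric difference of sets. The states $|x\rangle=\prod_{v\in x}\hat Z_v|G\rangle$ form a basis. Every function of $x$ is therefore an observable, averaged with $P(x)=\langle x|\rho|x\rangle$. The central one is the parity

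$$\hat\Pi=\prod_v\hat g_v,\qquad \Pi(x)=(-1)^{|x|}.$$

Independent $\hat Z$ errors with probability $p\le1/2$ produce the state $\rho_p$, which is diagonal in this basis with

$$P(x)=(1-p)^Nr^{|x|},\qquad r=\frac p{1-p},\qquad \langle\hat\Pi\rangle=\mu\equiv(1-2p)^N. \tag{1}$$

The GME witness of Ref. [2] equals $2|x|-1$, and the fidelity witness equals $1/2-\delta_{x,\emptyset}$. Like the two-setting witness [7] and the analytical witnesses of Ref. [9], they are functions $w(x)$ that are negative only at $x=\emptyset$.

No witness of this kind detects $\rho_p$ for $p\ge1/(N+1)$. The equal mixture of $|\emptyset\rangle$ and $|\{v\}\rangle$ is biseparable, since qubit $v$ is completely dephased. Hence $w(\{v\})\ge|w(\emptyset)|$, and

$$\langle w\rangle\ge(1-p)^N|w(\emptyset)|\,(Nr-1). \tag{2}$$

The criteria of Ref. [8] likewise need $p=O(1/N)$.

### Construction of the witness

Eq. (2) discards an important piece of information. Complete dephasing of one qubit erases the parity. A biseparable state can retain the parity only by producing several violated stabilizers close to one another, which independent errors rarely do.

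Let $G$ be any connected patch of the square lattice, or a periodic $L\times L$ lattice with even $L\ge12$. Distances are counted in lattice steps. In the brick-wall layout of Ref. [2], the two sublattices are the spin species $\sigma\in\{\uparrow,\downarrow\}$. Let $\partial$ contain the sites with fewer than four neighbors, together with their neighbors.

For each sublattice, count its violated sites in $\partial$ and add the number of its violated pairs at distance at most 8. Let $Q_\sigma(x)$ be the smaller of this total and 4. Then every biseparable state satisfies

$$\langle\hat W_1\rangle\ge0,\qquad \hat W_1=2\hat Q_\uparrow+2\hat Q_\downarrow-\hat\Pi. \tag{3}$$

No assumption on the noise enters this statement.

The quantities $\hat Q_\uparrow$ and $\hat Q_\downarrow$ come from the two settings already used in Ref. [2], with $X$ on one species and $Z$ on the other. The parity needs one more setting, with $X$ on sites of even degree and $Y$ on sites of odd degree.

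### Tolerance to phase errors

Consider independent $\hat Z$ errors with probability $p$ per qubit, $\hat Z\hat Z$ errors with probability $q$ per controlled-Z gate, and final bit flips with probability $p_x$ per qubit. Then (see Methods)

$$\langle\hat W_1\rangle\le 2|\partial|(p+4q)+80N(p+4q)^2+16Np_x-(1-2p)^N(1-2p_x)^N. \tag{4}$$

For pure dephasing, any fixed $\epsilon>0$ and large $N$, GME is detected up to $Np=(\frac12-\epsilon)\ln N$ on the periodic lattice. On an open patch with $|\partial|=O(\sqrt N)$, it is detected up to $Np=(\frac14-\epsilon)\ln N$.

The gain is larger for gate errors, because $\hat Z\hat Z$ commutes with the parity and violates only one stabilizer on each sublattice. For $p=p_x=0$, GME is detected whenever $8|\partial|q+1280Nq^2<1$. This allows $q\propto N^{-1/2}$ in both geometries. The fidelity is at most $(1-q)^{N/2}$, so the fidelity criterion would require $q=O(1/N)$.

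## Exact threshold of 2D cluster states

### An asymptotically optimal witness

We now consider the $L\times L$ lattice, open or periodic, with $L\ge11$ and $N=L^2$. A *ball* is the set of sites within distance 21 of a given site. We use three counts:

- $k(x)$ is the largest number of violated sites in a ball.
- $k_s(x)$ is the same maximum over balls centered on the boundary.
- $k_c(x)$ is the number of violated sites within distance 2 of a corner.

Set $h=1$ if $k\ge3$. Otherwise, set $h=0$ if $x$ contains two sites at distance 2, and $h=-1$ if it does not. The function

$$W_2=\max\{-\Pi,\ h,\ k-3,\ 2k_s-3,\ 2k_c-1\} \tag{5}$$

has a nonnegative mean on every biseparable state. The last two entries are omitted on the periodic lattice. Unlike the witnesses covered by Eq. (2), $W_2$ is negative on typical syndromes of even size.

### Threshold under dephasing

Further dephasing cannot create GME, so $\rho_p$ has GME precisely below some $p_c$. Our main result is that, for both open and periodic boundaries,

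$$Np_c=\lambda_N+o(1),\qquad \lambda_Ne^{\lambda_N}=\sqrt{N/2}. \tag{6}$$

Equivalently, $2Np_c=\ln N-2\ln\ln N+\ln2+o(1)$. The transition occurs where the parity $\mu$ falls to $2Np^2$, the probability of an even syndrome containing a pair at distance 2.

Below the threshold, GME is detected by $\hat W_2$. It is also detected by a simpler witness made of $O(N)$ Pauli strings. Above the threshold, we decompose $\rho_p$ explicitly into biseparable states (see Methods).

The threshold exceeds the tolerance of the GME witness of Ref. [2] by a factor $(1+o(1))\ln N$. The fidelity at threshold is only $(1+o(1))\ln N/\sqrt{2N}$.

### A 121-qubit example

On the periodic lattice, the advantage is already present at experimental sizes. For $L=11$, a ball covers all sites, so $k=|x|$ and

$$\langle\hat W_2\rangle=Np-3+(1-p)^N\left[2+3Nr+4Nr^2+\binom N3r^3\right]. \tag{7}$$

At $p=1\%$, this equals $-1.79+0.29639\times6.01284\approx-0.008$. Thus all 121 qubits are genuinely entangled at a fidelity of $0.296$.

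| Criterion for $N=121$ | Tolerated dephasing |
|---|---|
| GME witness of Ref. [2] | 0.41% |
| Fidelity above $1/2$ [5,6] | 0.57% |
| Any witness covered by Eq. (2) | at most 0.82% |
| Eq. (5) | more than 1.00% |

## Optimal number of shots

The observables in Eq. (3) are bounded independently of $N$. Under pure dephasing, whenever the positive terms of Eq. (4) sum to at most $\mu/2$, Hoeffding's inequality shows that $O(\mu^{-2}\ln\alpha^{-1})$ shots certify GME with error probability $\alpha$. For large $N$, this covers both ranges given after Eq. (4).

No other state or measurement improves this scaling. Apply dephasing with probability $0<p<1/2$ to an *arbitrary* $N$-qubit state. Suppose that a test on $n$ copies, possibly collective, accepts the result with probability at least $2/3$ and accepts each biseparable state with probability at most $1/3$. Then (see Methods)

$$n\ge\tfrac29(1-2p)^{-2N}. \tag{8}$$

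Hence no state allows certification with polynomially many shots beyond $p=O(\ln N/N)$. The 2D cluster state attains this order with three local settings.

## Summary and Discussion

In summary, we determined the asymptotically exact GME threshold of dephased square cluster states and showed that it lies above the reach of standard witnesses by an unbounded factor. One setting beyond those of Ref. [2] certifies GME at the same order of dephasing, with an optimal number of shots.

These results do not upgrade the published 123-qubit data. The parity was not reported there, and stabilizer values near $0.58$ correspond to $p\approx0.21$, far above the rates treated here. Our constants for $\hat W_1$ and for open boundaries are not optimized, so in those cases the proven gain appears only in larger arrays. Post-selection on one atom in every double well is permitted, since a product filter preserves biseparability. Separate post-selection for each stabilizer is not covered.

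The gain also relies on phase errors being dominant. Local depolarization at a vanishing rate destroys the GME of every state [13], and a rate of $2/(N+2)$ suffices (see Methods). In the future, sharper boundary terms could bring the advantage to open arrays of present size. It would also be useful to find the threshold of three-dimensional cluster states.

## References

1. R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).
2. M.-G. He, W.-Y. Zhang, Z.-S. Yuan, and J.-W. Pan, arXiv:2509.10797.
3. W.-Y. Zhang *et al.*, Phys. Rev. Lett. **131**, 073401 (2023).
4. Y. Zhou *et al.*, npj Quantum Inf. **8**, 99 (2022).
5. S. Cao *et al.*, Nature **619**, 738 (2023).
6. T. Jiang *et al.*, arXiv:2505.01978.
7. G. Tóth and O. Gühne, Phys. Rev. Lett. **94**, 060501 (2005); Phys. Rev. A **72**, 022340 (2005).
8. N. K. H. Li, X. Dai, M. H. Muñoz-Arias, K. Reuer, M. Huber, and N. Friis, arXiv:2504.21076.
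9. B. Jungnitsch, T. Moroder, and O. Gühne, Phys. Rev. A **84**, 032310 (2011).
10. O. Gühne and M. Seevinck, New J. Phys. **12**, 053002 (2010).
11. L. Lyu, arXiv:2612.13849.
12. L. A. Lessa, M. Cheng, and C. Wang, Phys. Rev. X **15**, 011069 (2025).
13. S. N. Filippov, A. A. Melnikov, and M. Ziman, Phys. Rev. A **88**, 062328 (2013).
14. R. Diestel, *Graph Theory*, 5th ed. (Springer, 2017), Theorem 2.1.1.
15. M. Hein, J. Eisert, and H. J. Briegel, Phys. Rev. A **69**, 062311 (2004).

# METHODS AND SUPPLEMENTAL MATERIALS

## A. Inequalities for a fixed bipartition

By convexity, a witness needs to be checked only on pure states that are products across some bipartition $A|\bar A$. We fix such a state throughout Secs. A–C. An edge between $A$ and $\bar A$ is called *cut*. Let $y$ be the set of sites meeting an odd number of cut edges. Its size is even.

### Cut edges

For a cut edge $uv$, the factors of $\hat g_u$ and $\hat g_v$ anticommute on each side. This gives the known inequality $\langle\hat g_u\rangle+\langle\hat g_v\rangle\le1$ [7]. Summing over disjoint edges, as in Ref. [8], we obtain

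$$j\text{ disjoint cut edges carry on average at least }j/2\text{ violated endpoints.} \tag{S1}$$

### Parity

Assume $y\neq\emptyset$. Let $\varepsilon$ be the sum of $\min\{P(x),P(x+y)\}$ over unordered pairs $\{x,x+y\}$ of even syndromes. We claim that

$$\langle\hat\Pi\rangle\le2\varepsilon. \tag{S2}$$

Factor $\hat\Pi=\hat\Pi_A\hat\Pi_{\bar A}$ into Hermitian Pauli strings. Up to a phase, $\hat\Pi$ acts on $u$ as $\hat X_u\hat Z_u^{\deg u}$. Therefore $\hat\Pi_A$ anticommutes with $\hat g_v$ exactly when $v\in y$, and it maps $|x\rangle$ to $|x+y\rangle$ up to a phase.

Let $P_+=(1+\langle\hat\Pi\rangle)/2$ be the probability of an even syndrome. Using $\hat\Pi_A+\hat\Pi_{\bar A}=\hat\Pi_A(1+\hat\Pi)$, we find

$$2P_+-1=\langle\hat\Pi_A\rangle\langle\hat\Pi_{\bar A}\rangle\le\Big\langle\hat\Pi_A\frac{1+\hat\Pi}2\Big\rangle^2\le\Big[\sum_{|x|\text{ even}}\sqrt{P(x)P(x+y)}\Big]^2\le4\varepsilon(P_+-\varepsilon).$$

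The last step is the Cauchy–Schwarz inequality applied to the smaller and larger member of each pair. Rearranging gives $(1-2\varepsilon)(2P_+-1-2\varepsilon)\le0$. This proves Eq. (S2) for $\varepsilon<1/2$, and the remaining case is trivial.

Now let $w\ge-\Pi$ be a function of the syndrome. Then

$$w(x)+w(x+y)\ge0\ \text{ for all even }x\text{ with }P(x)>0\quad\Longrightarrow\quad\langle w\rangle\ge0. \tag{S3}$$

Indeed, $\langle w\rangle+\langle\hat\Pi\rangle\ge\sum_{|x|\text{ even}}[w(x)+1]P(x)\ge2\varepsilon$.

## B. The three-setting witness

### Proof of Eq. (3)

If a cut edge has an endpoint of degree below four, both endpoints lie in $\partial$. Eq. (S1) then gives $\langle2\hat Q_\uparrow+2\hat Q_\downarrow\rangle\ge1\ge\langle\hat\Pi\rangle$. We may thus assume that all endpoints of cut edges have degree four. Either of the following configurations completes the proof.

**(I)** There are five disjoint cut edges whose endpoints on each sublattice are mutually within distance 8. If $n_\sigma\le5$ of these endpoints are violated, then $Q_\sigma\ge n_\sigma-1$. Eq. (S1) gives $\langle\hat Q_\uparrow+\hat Q_\downarrow\rangle\ge5/2-2=1/2$, as required.

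**(II)** There are three sites of $y$ on one sublattice, mutually within distance 8. For every $x$, one of $x$ and $x+y$ contains two of them and has $W_1\ge1$. The other has $W_1\ge-1$, so Eq. (S3) applies.

We show that one configuration always occurs. For a site $o$ and a diagonal vector $d=(d_1,d_2)\in\{\pm1\}^2$, call $(o,d)$ *split* if $o+(d_1,0)$ and $o+(0,d_2)$ are sites on opposite sides of the bipartition. One of these sites is then joined to $o$ by a cut edge and has degree four. Hence $o+d$ is a site, and $(o+d,-d)$ is split too. Moreover, for either diagonal direction, a degree-four site $o$ lies in $y$ exactly when one of $(o,d)$ and $(o,-d)$ is split and the other is not.

If no pair is split, every endpoint of a cut edge has all four edges cut. By connectivity all edges are cut, and five parallel edges along a diagonal give (I).

Otherwise, extend a split pair to a maximal run of split pairs $(o_i,d)$ with $o_i=o_0+id$. If the run has five members, take the cut edge from each $o_i$ to $o_i+(d_1,0)$ or $o_i+(0,d_2)$. These edges are disjoint. Their endpoints on either sublattice are at distance $2|i-i'|\le8$, which gives (I).

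If the run has $j\le4$ members, its ends $o_0$ and $o_j$ lie in $y$. A run along the other diagonal then starts at $o_j$. It either gives (I) or ends after $j'\le4$ steps at a third site of $y$. The three distances are $2j$, $2j'$ and $2\max\{j,j'\}$, which gives (II). On the periodic lattice, $L\ge12$ ensures that the sites used are distinct. This proves Eq. (3).

### Proof of Eq. (4)

Each $\hat Z$ error flips the parity, while $\hat Z\hat Z$ errors preserve it. Thus $\langle\hat\Pi\rangle\ge(1-2p)^N(1-2p_x)^N$.

In the absence of bit flips, stabilizers on one sublattice are violated independently, because their sites share no edge. Each is violated with probability at most $p+4q$. A site has at most 80 others on its sublattice within distance 8, so there are at most $40N$ pairs. Finally, some bit flip occurs with probability at most $Np_x$, and always $2Q_\uparrow+2Q_\downarrow\le16$. These bounds give Eq. (4).

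The same independence, applied to the larger sublattice, gives the fidelity bound $(1-q)^{N/2}$ quoted in the main text.

## C. Validity of the witness in Eq. (5)

### Reduction to small sets

Call two cut edges *linked* if they share a site or lie on a common unit square. Let $K$ be one connected class of linked edges. Let $y_K$ be the set of sites meeting an odd number of edges of $K$. It has even size, and it is the restriction of $y$ to the endpoints of $K$.

Choose an endpoint $v_0$ of $K$, on the boundary if possible. Starting from an edge at $v_0$, add linked edges one at a time until 21 edges are collected or $K$ is exhausted. Each step increases the distance from $v_0$ by at most one, so these edges lie in the ball around $v_0$.

If six of them are disjoint, Eq. (S1) gives $\langle k-3\rangle\ge0$, and we are done. If $v_0$ is on the boundary and three are disjoint, then $\langle2k_s-3\rangle\ge0$, and we are done again.

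Otherwise we use König's theorem: in a bipartite graph, the largest number of disjoint edges equals the smallest number of vertices meeting all edges [14]. The collected edges are thus covered by a set $C$ with $|C|\le5$, and $|C|\le2$ if $v_0$ is on the boundary. There are at most 20 of them, so they exhaust $K$.

Call a row or column *free* if it avoids $C$. The set $K$ meets every unit square in an even number of edges, and it has no edge along a free row or column. The unit squares generate all cycles, together with one row and one column in the periodic case. Therefore $K$ is the set of edges leaving some nonempty set of sites $F$. The free rows and columns form a connected set, which we choose to be outside $F$. Every site of $F$ then lies in a row meeting $C$ and in a column meeting $C$.

### Sets at the boundary

Let $v_0$ be on the boundary, so that $F$ lies within two rows and two columns. If $F$ contains a corner, a cut edge lies within distance 2 of it. Eq. (S1) then gives $\langle2k_c-1\rangle\ge0$.

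Otherwise each $v\in F$ has at least three neighbors. One of them lies outside the intersection of those rows and columns, hence outside $F\cup C$. The edge to it belongs to $K$, which forces $v\in C$. Thus $|F|\le2$.

Now $y_K=\sum_{v\in F}y_v$, where $y_v=\mathcal N(v)$ for degree four and $y_v=\mathcal N(v)\cup\{v\}$ for degree three. Each $y_v$ has four sites, and two such sets share at most two sites. Hence $|y_K|\ge4$. One of $x$ and $x+y$ therefore has $k_s\ge2$ and $W_2\ge1$, and Eq. (S3) applies.

### Sets in the interior

If $K$ does not touch the boundary, all sites of $F$ have degree four. On the periodic lattice with $L\ge11$, there are two adjacent free rows and two adjacent free columns. Opening the lattice between them places $F$ and its neighbors in the plane. In either case,

$$y_K=\sum_{v\in F}\mathcal N(v).$$

If $|y_K|\ge6$, one of $x$ and $x+y$ has $k\ge3$ and $W_2\ge1$, so Eq. (S3) applies.

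To treat $|y_K|\le4$, use coordinates along the diagonals. A site $v$ of one sublattice is then a square cell of the other, with corners $\mathcal N(v)$. For a nonempty finite set $S$ of cells, $\sum_{v\in S}\mathcal N(v)$ is nonempty, because an extreme corner survives. The linear map $S\mapsto\sum_{v\in S}\mathcal N(v)$ is therefore injective. Its image meets every coordinate line in an even number of points, so it has at least four points. If it has exactly four, they are the corners of a rectangle, and by injectivity $S$ is that rectangle.

The only remaining case is thus an $a\times b$ rectangle $F$ on one sublattice, with $y_K$ its four corners.

### Rectangles

Let $T$ be the set of neighbors of $F$. The graph $K$ is connected, so we may take $F\subseteq A$ and $T\subseteq\bar A$. Let $\mathcal C$ be the binary span of the sets $\mathcal N(v)$ with $v\in F$. It has dimension $ab$.

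If $t\subseteq T$ meets each of these sets evenly, then $\prod_{u\in t}\hat g_u$ acts only on $\bar A$. Measuring all such operators preserves the product form and commutes with $\hat W_2$. It also fixes the coset of $x\cap T$ modulo $\mathcal C$. We may therefore assume that this coset is fixed.

First suppose that the coset contains no two-element subset of $y_K$. We have

$$|x\cap T|+|(x+y)\cap T|=4+2|(x\cap T)\setminus y_K|.$$

Both terms on the left can be at most 2 only if $x\cap T$ is such a subset. Hence one of $x$ and $x+y$ has $k\ge3$, and Eq. (S3) applies.

Now suppose that the coset contains two corners $\xi\subset y_K$. All its members have even, nonzero size. Unless $x$ has at least three sites in $F\cup T$, the set $x\cap(F\cup T)$ is therefore a two-site member of the coset. Apart from $\xi$, such a member consists of the other two corners of a subrectangle of $F$ that has both sites of $\xi$ as corners. There are three possibilities.

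1. The sites of $\xi$ are at distance 2. Then so are the sites of every two-site member. Hence $h\ge0$ on every syndrome that occurs, and we are done.
2. They are opposite corners and $ab\ge2$. There are $2\le2^{ab-1}$ two-site members.
3. They span a side of length $a\ge2$. There are $b+1\le2^{ab-1}$ two-site members.

In the last two cases, undo the controlled-Z gates on all uncut edges, which preserves the product form. The stabilizers on $F\cup T$ become those of the graph $K$. Each of their joint eigenvectors has $2^{ab}$ equal Schmidt coefficients across $F|T$, since the adjacency matrix between $F$ and $T$ has binary rank $ab$ [15]. Each value of $x\cap(F\cup T)$ therefore has probability at most $2^{-ab}$.

It follows that $k\ge3$, and hence $W_2\ge1$, with probability at least $1/2$. Since $W_2\ge-1$ always, $\langle\hat W_2\rangle\ge0$. This completes the proof.

## D. Proof of the threshold

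Fix a real number $s$, put $Np=\lambda_N+s$, and let $N\to\infty$. The definition of $\lambda_N$ gives

$$\frac{\mu}{2Np^2}\to e^{-2s}. \tag{S4}$$

Eq. (6) follows once we show GME for every $s<0$ and biseparability for every $s>0$.

### Entanglement below the threshold

Let $n_2$ count violated pairs at distance 2, and let $n_3$ count violated triples lying in a common ball. Let $n_s$ count violated pairs lying in a common ball centered on the boundary. Checking each entry of Eq. (5) gives

$$W_2\le-\Pi+\frac{1+\Pi}2\,n_2+2n_3+2n_s+2k_c. \tag{S5}$$

The right side is therefore also a witness, and it is a combination of $O(N)$ Pauli strings. There are at most $4N$ pairs at distance 2, so its mean on $\rho_p$ is at most

$$-\mu+2Np^2\big[1+(1-2p)^{N-2}\big]+O\big(Np^3+\sqrt N p^2+p\big)=-\mu+(2+o(1))Np^2.$$

By Eq. (S4), this is negative for $s<0$ and large $N$.

For the periodic $11\times11$ lattice, $W_2$ exceeds $|x|-3$ by $2$, $3$ and $1$ at $|x|=0$, $1$ and $3$, respectively. It exceeds $|x|-3$ by $1$ on the $4N$ pairs at distance 2, and equals it otherwise. This gives Eq. (7).

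### Elementary biseparable states

We identify diagonal states with measures on syndromes and write $\delta_x$ for a unit mass. A *step* is a pair $e=\{x,x+v\}$ with $v\notin x$. Its *top* is $x+v$, and we set $\delta_e=\delta_x+\delta_{x+v}$.

The measure $\delta_e$ is biseparable, because qubit $v$ is completely dephased in the $Z$ basis. So is $\delta_x+\delta_{x+\mathcal N(v)}$, because $\hat X_v|x\rangle=\pm|x+\mathcal N(v)\rangle$ and qubit $v$ is completely dephased in the $X$ basis.

Consider the product over sites of $(1-2p)\delta_\emptyset+\tau p(\delta_\emptyset+\delta_v)$. It equals $\mu\delta_\emptyset$ at $\tau=0$ and $P$ at $\tau=1$. Integrating its derivative gives

$$P=\mu\delta_\emptyset+\sum_e m(e)\delta_e,\qquad m(e)=p\int_0^1(\tau p)^j(1-2p+\tau p)^{N-1-j}d\tau, \tag{S6}$$

where the top $z$ of $e$ has size $j+1$. Concavity of $\tau^r$ gives $1-2p+\tau p\ge(1-p)\tau^r$. Consequently,

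$$m(e)\ge\frac{P(z)}{|z|+Nr}. \tag{S7}$$

### Biseparability above the threshold

Let $s>0$ and $J=\lceil(Np)^2\rceil$. For a site $c$ of degree four, call a syndrome $z$ *admissible* if it meets three conditions:

- Its size is even and at most $J$.
- It has no site within distance 3 of $c$.
- It contains no pair at distance 2.

Under $P$, this has probability $1/2+o(1)$, uniformly in $c$.

For every such $c$, every admissible $z$ and every division of $\mathcal N(c)$ into pairs $\{u,v\}$ and $\{u',v'\}$, take the measure

$$\gamma\,r^2P(z)\,\big(\delta_{z+u+v}+\delta_{z+u'+v'}\big).$$

Here $\gamma=1$ for collinear pairs and $\gamma=1/2$ for diagonal pairs. The sum $R$ of these measures is biseparable.

Each syndrome in the support of $R$ has a unique pair at distance 2, and this pair arises from at most $1/\gamma$ centers. Hence $R\le P$. The six pairs around a center have total weight 4, so $R$ has mass $(2+o(1))Np^2$.

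Choose $\theta$ such that $\theta R$ has mass $\mu$. By Eq. (S4), $\theta\to e^{-2s}<1$. Eq. (S6) becomes

$$P-\theta R=\sum_e m(e)\delta_e+\sum_x\theta R(x)(\delta_\emptyset-\delta_x). \tag{S8}$$

It remains to write the right side as a nonnegative combination of steps.

For $x\ne\emptyset$, Eq. (S6) gives $P(x)=\sum_{e\ni x}m(e)$. We divide the weight $\theta R(x)$ among the steps $e=\{x,x'\}$ in the amounts

$$f(e)=\theta R(x)\,m(e)/P(x)\le\theta m(e).$$

Each step has only one even endpoint, so $f$ is well defined.

To each such step we assign a path of weight $f(e)$ from $\emptyset$ to $x$. Let $\{u,v\}$ be the pair of $x$ at distance 2. If $x'$ contains both sites, put $t=x'+u+v$ and use

$$\emptyset\to\cdots\to t\to t+u\to x'\to x.$$

Otherwise put $t=x'$ and use $\emptyset\to\cdots\to t\to x$. The initial part adds the sites of $t$ one by one, and $|t|\le J+1$.

The path has even length, so $\delta_\emptyset-\delta_x$ is the alternating sum of its steps. Those leading from an odd to an even syndrome carry the minus sign. We bound the total weight subtracted from a given step $e$ with top $z$.

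1. As the final step of a path, it loses at most $\theta m(e)$.
2. The paths with a given $x'$ have total weight at most $P(x')$. If $e$ is the step $t\to t+u$, then $x'=z+v$ with at most eight choices of $v$. This use costs at most $8rP(z)$.
3. Fix $t$. Paths with $x'=t$ have $x=t+v$, with $v$ at distance 2 from a site of $t$, and weigh at most $8(J+1)rP(t)$ in total. The other paths with this $t$ weigh at most $4Nr^2P(t)$. Put $\eta=8(J+1)r+4Nr^2$. The initial parts of all paths then cost $e$ at most $\eta\sum_{t\supseteq z}P(t)\le\eta(1+r)^NP(z)$.

In the last two cases $|z|\le J+2$. By Eq. (S7), their combined cost relative to $m(e)$ is at most

$$(J+2+Nr)\big[8r+\eta(1+r)^N\big]=O\big(N^{-1/2}\ln^5N\big),$$

where we used $(1+r)^N=O(\sqrt N)$. Every step thus keeps a coefficient of at least $(1-\theta-o(1))m(e)\ge0$. Both $P-\theta R$ and $\theta R$ are biseparable, which proves Eq. (6).

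## E. Limits valid for all states

### Number of copies

For any state $\rho$, the dephased state is $\sum_xP(x)\hat Z^x\rho\hat Z^x$, with $P$ from Eq. (1) and $\hat Z^x=\prod_{v\in x}\hat Z_v$. Compare it with the state obtained from the probability distribution

$$P'(x)=P(x)\,\frac{1-\mu\Pi(x)}{1-\mu^2}.$$

The signed measure $\Pi P$ is the product over sites of $\delta_\emptyset-p(\delta_\emptyset+\delta_v)$. The interpolation used for Eq. (S6) gives

$$\Pi P=\delta_\emptyset+\sum_e m'(e)\delta_e,\qquad m'(e)=-p\int_0^1(-\tau p)^j(1-\tau p)^{N-1-j}d\tau.$$

Since $m(e)\ge\mu p\int_0^1(\tau p)^jd\tau\ge\mu|m'(e)|$, the measure $P-\mu\Pi P$ is a nonnegative combination of steps. Each step completely dephases one qubit. Hence $P'$ produces a biseparable state from any $\rho$.

The squared overlap of the two distributions is

$$\Big[\sum_x\sqrt{P(x)P'(x)}\Big]^2=\frac{1+\sqrt{1-\mu^2}}2\ge1-\frac{\mu^2}2.$$

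Their $n$-fold products are therefore within total variation distance $\sqrt{n\mu^2/2}$. Preparing the quantum states and measuring them cannot increase this distance. A successful test needs a distance of at least $1/3$, which gives Eq. (8).

### Depolarizing noise

Suppose that each qubit is replaced by the maximally mixed state with probability $\kappa$. Every term with a replacement is biseparable. Divide the term with no replacement equally among the $N$ terms with exactly one.

Each resulting term is a depolarizing channel on one qubit. Its identity weight is at most $1/3$ when $(1-\kappa)/N\le\kappa/2$, and such a channel breaks entanglement. Every output is therefore biseparable for $\kappa\ge2/(N+2)$.
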